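\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\title{Hopf invariants and signatures of Seifert surfaces for $(6k,4k-1)$-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Zset}{\mathbf{Z}}
\newcommand{\Qset}{\mathbf{Q}}
\newcommand{\Rset}{\mathbf{R}}
\newcommand{\Cset}{\mathbf{C}}
\newcommand{\ch}{\mathop{\mathrm{ch}}\nolimits}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\colon\thinspace}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\begin{document}\sloppy

\begin{abstract}
For every $k\ge1$ and every differentiable knot $S^{4k-1}\hookrightarrow S^{6k}$, we determine all pairs of integers which occur as the Hopf invariant and the signature of a Seifert surface. The case $k=1$ is due to Takase. The signature can be prescribed arbitrarily unless $k=3$, where exactly the even integers occur. The Hopf invariant can be prescribed arbitrarily if $k=1,2,4$. Otherwise its values form a single residue class, determined by the knot, modulo twice an explicit power of $3$. We also determine, for every $k$, which immersions of $S^{4k-1}$ in $(4k+1)$-space are projections of a given knot, up to regular homotopy and isotopy.
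\end{abstract}
\maketitle

\section{Introduction}
By Haefliger's theorem \cite{hae1,hae2}, differentiable embeddings $F\co S^{4k-1}\hookrightarrow S^{6k}$ are classified up to isotopy by an integer $\Omega(F)$. Every such knot bounds an embedded oriented $4k$-manifold $\widetilde F\co V\hookrightarrow S^{6k}$, called a Seifert surface. Takase \cite{takase1,takase2} proved that
\[
\Omega(F)=\frac1{24}\bigl(\bar p_k[\widehat V]-3H_{\widetilde F}\bigr)
\]
(see also the earlier work \cite{boechat,b-h}). Here $\widehat V$ is $V$ capped with a disc, $\bar p_k$ is the $k$th normal Pontrjagin class, and $H_{\widetilde F}$ is the Hopf invariant of the normal field which $V$ induces along the knot.

For $k=1$, Takase \cite{takase2} showed that a given knot has Seifert surfaces with any Hopf invariant, or equivalently with any signature. His results were carried over to homology $3$-spheres in \cite{takase3}. For general $k$, Sakai \cite{sakai} and Gauniyal and Turchin \cite{g-t} have since studied $\Omega$ through the double points of projections. To our knowledge, however, the following question has not been answered for any $k\ge2$: \textit{which pairs $(h,s)$ are the Hopf invariant and the signature of a Seifert surface for a given knot $F$?}

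Theorem~\ref{thm:main} answers it for all $k$. Each of the cases $k=1,2,3,4$ has its own answer. For $k\ge5$ the only condition is
\[
h\equiv-8\,\Omega(F)\pmod{2\cdot3^{t(k)-1}},
\]
where $3^{t(k)}$ is the greatest common divisor of the numbers $\bar p_k[M^{4k}]$. This divisor was computed by Stong \cite{stong}. It has appeared before in the cobordism groups of fold maps, in the work of Ekholm, Sz\H{u}cs and Terpai \cite{e-s-t}.

The necessity of our conditions follows from Takase's formula, Stong's theorem, Adams' theorem and the index theorem. Most of the work lies in their sufficiency. When $k=1$ it is enough to add punctured projective planes to a Seifert surface, but these exist only for $k=1,2,4$. We use instead complete intersections in products of flag manifolds. In \S\ref{subsect:constructions} they give closed manifolds $M^{4k}\subset\Rset^{6k}$ of signature one for all $k\ge4$. The other examples that we need lie naturally in $\Rset^{6k+1}$. In \S\ref{sect:punc} we prove a criterion which removes the extra dimension at the cost of a puncture.

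In \S\ref{sect:proj} we extend the projection theorem of \cite{takase2} to all $k$. An immersion $S^{4k-1}\looparrowright\Rset^{4k+1}$ is regularly homotopic to the projection of a knot of prescribed isotopy class if and only if its Smale invariant is divisible by $2$, $8$, $2$ for $k=1$, $2$, $4$ respectively. For other $k$ there is no condition (Theorem~\ref{thm:proj2}). That section is a short deduction from classical results and is independent of the rest.

Manifolds and their embeddings are of class $C^\infty$. We write $M_\circ$ for a closed manifold $M$ with an open disc removed, and $\sigma$ for the signature. For a stable characteristic class $a$, its value on the stable normal bundle is denoted by $\bar a$. Homology has integer coefficients unless others are indicated.

\section{The Hopf invariants and signatures of Seifert surfaces}
The following notions are taken from \cite{takase1,takase2}.

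\begin{defn}
A \textit{Seifert surface} for $F\co S^{4k-1}\hookrightarrow S^{6k}$ is an extension of $F$ to an embedding $\widetilde F\co V\hookrightarrow S^{6k}$, where $V$ is a compact connected oriented manifold with $\partial V=S^{4k-1}$. Pushing the knot in the direction pointing out of $V$ gives a map $S^{4k-1}\to S^{6k}\smallsetminus F(S^{4k-1})\simeq S^{2k}$. Its Hopf invariant is the \textit{Hopf invariant} $H_{\widetilde F}$ of the Seifert surface.
\end{defn}

Let $\alpha_3(i)$ be the sum of the digits of $i$ in base $3$, and put
\[
t(k)=\min\{\,j\ge1\mid\alpha_3(2k+j)\le3j\,\}.
\]
Thus $t(k)=1$ for $k\le7$, $t(8)=2$, and $t$ is unbounded. Our main result is the following.

\begin{thm}\label{thm:main}
Let $F\co S^{4k-1}\hookrightarrow S^{6k}$ be an embedding and let $h,s\in\Zset$. Then $F$ has a Seifert surface with Hopf invariant $h$ and signature $s$ if and only if
\[
\left\{\begin{array}{ll}
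h+s=-8\,\Omega(F)&\text{when }k=1,\\
h+s\equiv0\pmod 8&\text{when }k=2,\\
h\equiv s\equiv0\pmod 2&\text{when }k=3,\\
\text{\textup{(}no condition\textup{)}}&\text{when }k=4,\\
h\equiv-8\,\Omega(F)\pmod{2\cdot3^{t(k)-1}}\quad&\text{when }k\ge5.
\end{array}\right.
\]
\end{thm}

\begin{cor}
If $k\ne3$, every embedding $S^{4k-1}\hookrightarrow S^{6k}$ has Seifert surfaces of all signatures. If $k=3$, the signatures of its Seifert surfaces are exactly the even integers.
\end{cor}

\begin{cor}
The Hopf invariants of the Seifert surfaces for $F$ form the set $\Zset$ if $k=1,2,4$, and the set $-8\,\Omega(F)+2\cdot3^{t(k)-1}\Zset$ otherwise.
\end{cor}

\begin{rem}
For a knot $S^{31}\hookrightarrow S^{48}$, for instance, every Seifert surface satisfies $H_{\widetilde F}\equiv\Omega(F)\pmod3$. For $k=1,3$ the Hopf invariant is injective on $\pi_{4k-1}(S^{2k})$, so Theorem~\ref{thm:main} also decides which normal fields come from Seifert surfaces. In general this group has torsion, and we make no claim about which torsion classes occur.
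\end{rem}

\subsection{Takase's formula and a reduction}
We use the following, with the signs as corrected in \cite[\S2.1]{takase2}.

\begin{thm}[{\cite[Theorem~5.1, Corollaries~6.2 and 6.3]{takase1}}]\label{thm:takase}
If $\widetilde F\co V\hookrightarrow S^{6k}$ is a Seifert surface for $F$ with normal Euler class $e$, then
\[
H_{\widetilde F}=-\langle e^2,[\widehat V]\rangle,\qquad
\tfrac13\,\bar p_k[\widehat V]=H_{\widetilde F}+8\,\Omega(F).
\]
For all $a,b\in\Zset$, the manifold $(S^{2k}\times S^{2k})_\circ$ embeds in $S^{6k}$ with normal Euler class $(2a,2b)$.
\end{thm}

\begin{defn}
For a closed oriented $4k$-manifold $M$, put $\lambda(M)=(\frac13\bar p_k[M],\sigma(M))$. We call $M$ \textit{admissible} if it is connected and $M_\circ$ embeds in $S^{6k}$. Let $\Lambda_k\subset\Zset^2$ be the set of values of $\lambda$ on admissible manifolds.
\end{defn}

\begin{lem}\label{lem:reduction}
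The set $\Lambda_k$ is a subgroup of $\Zset^2$. An embedding $F$ has a Seifert surface with Hopf invariant $h$ and signature $s$ if and only if $(h+8\,\Omega(F),s)\in\Lambda_k$.
\end{lem}

\begin{proof}
Two punctured manifolds embedded in disjoint balls can be joined by a band. So admissibility is preserved by connected sum, as well as by reversal of orientation, and $\Lambda_k$ is a subgroup. The ``only if'' part follows from Theorem~\ref{thm:takase}.

Conversely, let $M$ be admissible with $\lambda(M)=(h+8\,\Omega(F),s)$. Join an embedded $M_\circ$ to a copy of $(S^{2k}\times S^{2k})_\circ$ with normal Euler class $(2a,2)$. This preserves $\lambda$ and, by Theorem~\ref{thm:takase}, adds $a$ to the Haefliger invariant of the boundary. For the right $a$, an ambient isotopy turns the result into a Seifert surface for $F$. Its signature is $s$, and its Hopf invariant is $h$ by Theorem~\ref{thm:takase}.
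\end{proof}

\subsection{Restrictions on Seifert surfaces}
We recall Stong's theorem, in the form used in \cite{e-s-t}.

\begin{thm}[\cite{stong}]\label{thm:stong}
The numbers $\bar p_k[M]$ of closed oriented $4k$-manifolds are exactly the multiples of $3^{t(k)}$.
\end{thm}

\begin{prop}\label{prop:necessary}
Let $(m,s)\in\Lambda_k$.
\begin{enumerate}
\item[(a)] $m$ is divisible by $3^{t(k)-1}$, and is even if $k\ne1,2,4$.
\item[(b)] If $k=1$, then $m+s=0$.
\item[(c)] If $k=2$, then $m+s\equiv0\pmod8$.
\item[(d)] If $k=3$, then $s$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be admissible with $\lambda(M)=(m,s)$. By Theorem~\ref{thm:takase}, $m$ has the parity of a Hopf invariant. So (a) follows from Theorem~\ref{thm:stong} and Adams' theorem \cite{adams}. Part (b) is the signature theorem.

For (c) and (d) we first immerse $M$ in $\Rset^{6k+1}$. By Kervaire \cite{kervaire}, every embedding $S^{4k-1}\hookrightarrow\Rset^{6k}$ is regularly homotopic to the standard one. Push the interior of $M_\circ\subset\Rset^{6k}$ into the lower half-space, attach the trace of such a regular homotopy above it, and cap with a hemisphere. Let $\nu$ be the normal bundle of this immersion. It has rank $2k+1$. Write its Pontrjagin class formally as $\prod_{i=1}^k(1+y_i^2)$, so that
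\[
s=\Bigl\langle\prod_i\frac{\tanh y_i}{y_i},[M]\Bigr\rangle.
\]
For a partition $I$ of $k$, let $\mu_I\in\Zset$ be the value on $[M]$ of the corresponding monomial symmetric function of the $y_i^2$. In particular $\mu_{1\cdots1}=3m$.

We now use the integrality theorem of Mayer \cite{mayer}, in the following form. Since $w_2(TM)=w_2(\nu)$, the tensor products of the half-spinor bundles of $TM$ with the spinor bundle of $\nu$ are globally defined. Twist the resulting Dirac operator by a virtual real bundle $E$. By \cite{a-s} its index is
\[
\operatorname{ind}(E)=2^k\Bigl\langle\ch(E\otimes\Cset)\prod_i\frac{\sinh y_i}{y_i},[M]\Bigr\rangle .
\]
The half-spin representations of $\mathrm{Spin}(8)$ are real, and the spin representation of $\mathrm{Spin}(5)$ is quaternionic. Those of $\mathrm{Spin}(12)$ are quaternionic, and that of $\mathrm{Spin}(7)$ is real. Hence for $k=2,3$ the operator is quaternionic and $\operatorname{ind}(E)$ is even.

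For $k=2$ we have $s=\frac2{15}\mu_2+\frac19\mu_{11}$, so
\[
m+s=16\Bigl(\frac{\mu_2}{120}+\frac{\mu_{11}}{36}\Bigr)=4\operatorname{ind}(1)\in8\Zset.
\]
For $k=3$ we have
\[
\operatorname{ind}(\nu-7)=\frac{\mu_3}5+\frac{2\mu_{21}}5+\frac{2\mu_{111}}3,\qquad
s=-\frac{17\mu_3}{315}-\frac{2\mu_{21}}{45}-\frac{\mu_{111}}{27}.
\]
The first equality shows that $\mu_3$ is even, and $\mu_{111}$ is even by (a). So $s$ is even.
\end{proof}

\subsection{Constructions from flag manifolds}\label{subsect:constructions}
We begin with the projective planes. For $k=1$ this is the example used in \cite{takase2}.

\begin{prop}\label{prop:planes}
If $k=1,2,4$, then $(-1,1)\in\Lambda_k$.
\end{prop}

\begin{proof}
The complex, quaternionic and octonionic projective planes have signature $1$ and Pontrjagin classes $1+3u^2$, $1+2u+7u^2$ and $1+6u+39u^2$, where $u$ generates the middle cohomology \cite{bo-hi}. So $\bar p_k=-3$ in each case. The punctured plane is a disc bundle over $S^{2k}$, given by some $\xi\in\pi_{2k-1}(SO(2k))$. The Whitney sum of the bundles given by $\xi$ and $-\xi$ is trivial. Hence the punctured plane embeds in $S^{2k}\times\Rset^{4k}\subset S^{6k}$.
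\end{proof}

\begin{defn}
Let $N^{2d}$ be a closed oriented manifold with classes $y_1,\dots,y_r\in H^2(N)$. Its \textit{symbol} is the polynomial
\[
P(z_1,\dots,z_r)=\frac1{d!}\bigl\langle(z_1y_1+\dots+z_ry_r)^d,[N]\bigr\rangle.
\]
\end{defn}

For a power series $\varphi$ we have $\langle\varphi(y),[N]\rangle=(P(\partial)\varphi)(0)$, where $\partial_i=\partial/\partial y_i$. A product $N\times N'$ is always given the classes $y_i+y_i'$. Its symbol is then the product of the symbols.

We use three \textit{blocks}. The first is $S^2$, whose symbol can be any integral linear form. The others are the flag manifolds $SU(3)/T^2$ and $G_2/T^2$. With respect to the fundamental weights, their symbols are the leading terms of Weyl's dimension formula \cite{bo-hi}, namely
\[
ab(a+b)/2\qquad\text{and}\qquad ab(a+b)(a+2b)(a+3b)(2a+3b)/120.
\]
Substituting $a=z_i-z_j$ and $b=z_j$, we see that they carry the symbols
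\[
A_{ij}=\frac{z_iz_j(z_i-z_j)}2,\qquad
G_{ij}=\frac{2z_i^5z_j+5z_i^4z_j^2-5z_i^2z_j^4-2z_iz_j^5}{120}
\]
respectively. As regular adjoint orbits, these flag manifolds are hypersurfaces in $S^7$ and $S^{13}$. If $N\subset\Rset^{a+1}$ and $N'\subset\Rset^{b+1}$ are closed hypersurfaces, then $N\times N'\subset N\times\Rset^{b+1}\subset\Rset^{a+b+1}$. Therefore \textit{every product of blocks is a hypersurface in Euclidean space}.

We shall also need the derivatives of $\tanh$ at $0$ of orders $1,3,5,7$. They are
\begin{equation}\label{eq:tanh}
1,\quad-2,\quad16,\quad-272.
\end{equation}

\begin{prop}\label{prop:closed}
For every $k\ge4$ there is a closed oriented manifold $M^{4k}\subset\Rset^{6k}$ of signature $1$. In particular $(0,1)\in\Lambda_k$.
\end{prop}

\begin{proof}
Let $Q^{18}$ be the manifold of triples $(\ell_1,\ell_2,\ell_3)$ of mutually orthogonal lines in $\Cset^5$. We regard it as the complex manifold of flags $\ell_1\subset\ell_1+\ell_2\subset\ell_1+\ell_2+\ell_3$. The traceless Hermitian $5\times5$ matrices with eigenvalues $c_1>c_2>c_3>c_4=c_5$ form a submanifold $Q\times\Rset^3\subset\Rset^{24}$. Let
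\[
N=S^2\times(SU(3)/T^2)^{k-4},\quad\text{with symbol}\quad P=z_1\prod_{i=1}^{k-4}A_{i,i+1}.
\]
Since $N$ is a hypersurface in $\Rset^{6k-21}$, we have $Q\times N\subset Q\times\Rset^{6k-21}\subset\Rset^{6k}$.

Let $u$ and $v$ be the first Chern classes of $\ell_2^*$ and $\ell_1^*$. Let $M\subset Q\times N$ be a transverse intersection of $k-2$ submanifolds of codimension two, dual to
\[
u,\quad v+y_1,\quad y_2,\ \dots,\ y_{k-3}.
\]
Its dimension is $(6k-4)-2(k-2)=4k$. As $N$ is stably parallelisable, Hirzebruch's formula for the virtual signature \cite[\S9]{hirzebruch} gives
\[
\sigma(M)=\Bigl\langle\mathcal L(Q)\tanh u\,\tanh(v+y_1)\prod_{i=2}^{k-3}\tanh y_i,\ [Q\times N]\Bigr\rangle,
\]
where $\mathcal L$ is the total $L$-class.

Put $s_j=\langle\mathcal L(Q)\tanh u\,\tanh^jv,[Q]\rangle$. For $j=2,4$, this is the signature of the transverse zero set
\[
\{\ell_1\subset\Cset^{5-j},\ \ell_1+\ell_2\subset\Cset^4\}\subset Q.
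\]
That set is an iterated projective bundle with fibres $\Cset P^{4-j},\Cset P^2,\Cset P^2$, so $s_2=s_4=1$. Interchanging $\ell_1$ and $\ell_2$ shows that $\pm s_0$ is the signature of $\{\ell_1\subset\Cset^4\}$. Here the fibres are $\Cset P^3,\Cset P^3,\Cset P^2$, so $s_0=0$.

If $k=4$, then $P=z_1$. Since $\tanh'=1-\tanh^2$, we get $\sigma(M)=s_0-s_2=-1$. If $k\ge5$, only the part of $P$ which is odd in each of $z_2,\dots,z_{k-3}$ contributes. Working downwards from the last variable, we find that this part is $2^{4-k}z_1^3\cdots z_{k-4}^3z_{k-3}$. Since $\tanh'''=-2+8\tanh^2-6\tanh^4$, we get
\[
\sigma(M)=2^{4-k}(-2)^{k-5}(-2s_0+8s_2-6s_4)=(-1)^{k-1}.
\]
Join the components of $M$ by tubes, and reverse the orientation if necessary. Finally, the normal Euler class $e$ of a closed oriented submanifold of Euclidean space vanishes, so $\bar p_k=e^2=0$.
\end{proof}

The remaining examples will be constructed in \S\ref{sect:punc}.

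\begin{prop}\label{prop:examples}
\textup{(a)} Let $k\ge2$. For every closed oriented $4k$-manifold $M$ there is $j\ge1$ with $2^j\lambda(M)\in\Lambda_k$.

\textup{(b)} For $k\ge3$, we have $(-2\cdot3^{k-1},(-1)^k\,6)\in\Lambda_k$.

\textup{(c)} We have $(0,8)\in\Lambda_2$.

\textup{(d)} We have $(0,2)\in\Lambda_3$.
\end{prop}

\subsection{The proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:reduction}, we have to show that
\begin{gather*}
\Lambda_1=\{(m,s)\mid m+s=0\},\qquad\Lambda_2=\{(m,s)\mid m+s\in8\Zset\},\\
\Lambda_3=2\Zset\oplus2\Zset,\qquad\Lambda_4=\Zset\oplus\Zset,\qquad
\Lambda_k=2\cdot3^{t(k)-1}\Zset\oplus\Zset\quad(k\ge5).
\end{gather*}
In each case Proposition~\ref{prop:necessary} shows that $\Lambda_k$ is contained in the stated group. For $k=1,2$, the opposite inclusion follows from Propositions~\ref{prop:planes} and \ref{prop:examples}(c). For $k=4$ it follows from Propositions~\ref{prop:planes} and \ref{prop:closed}.

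Let $k=3$ or $k\ge5$. We have $(0,2)\in\Lambda_3$ by Proposition~\ref{prop:examples}(d), and $(0,1)\in\Lambda_k$ for $k\ge5$ by Proposition~\ref{prop:closed}. So Proposition~\ref{prop:examples}(b) gives $(2\cdot3^{k-1},0)\in\Lambda_k$. Likewise, Theorem~\ref{thm:stong} and Proposition~\ref{prop:examples}(a) give $(2^j\,3^{t(k)-1},0)\in\Lambda_k$ for some $j\ge1$. The element $(2\cdot3^{t(k)-1},0)$ is an integral combination of these two. Since $t(3)=1$, this proves the theorem. \qed

\section{Projections of $(6k,4k-1)$-knots}\label{sect:proj}
Let $4k<l<6k$. Denote by $p\co\Rset^{6k}\to\Rset^l$ the projection to the first $l$ coordinates, and by $i\co\Rset^l\to\Rset^{6k}$ the inclusion. We prove the following two theorems. For $k=1$ they amount to \cite[Theorems~3.1 and 3.2]{takase2}.

\begin{thm}\label{thm:proj}
Let $f\co S^{4k-1}\looparrowright\Rset^l$ be an immersion and $F\co S^{4k-1}\hookrightarrow\Rset^{6k}$ an embedding. The following are equivalent.
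\begin{enumerate}
\item[(i)] $F$ is isotopic to an embedding $F'$ such that $p\circ F'$ is an immersion regularly homotopic to $f$.
\item[(ii)] $i\circ f$ is regularly homotopic to the standard embedding.
\end{enumerate}
In particular, \textup{(i)} does not depend on $F$.
\end{thm}

\begin{thm}\label{thm:proj2}
For $l=4k+1$, these conditions hold if and only if the Smale invariant $\omega(f)\in\Zset$ is divisible by $d_k$, where $d_1=2$, $d_2=8$, $d_4=2$, and $d_k=1$ for all other $k$.
\end{thm}

As in \cite{takase2}, the isotopy comes from the Compression Theorem.

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
By \cite{kervaire}, (ii) holds if and only if $i\circ f$ is regularly homotopic to $F$. If (i) holds, then shrinking the last $r=6k-l$ coordinates is a regular homotopy from $F'$ to $i\circ p\circ F'$. This gives (ii).

Assume (ii). The last $r$ coordinate fields are normal to $i\circ f$. Carry them along a regular homotopy to $F$. By the Multi-compression Theorem \cite{r-s}, which applies since $l>4k-1$, we can isotope $F$ together with these fields to an embedding $F'$ along which they are again the coordinate fields. Then $f'=p\circ F'$ is an immersion. Moreover $df\oplus\id$ and $df'\oplus\id$ are homotopic as monomorphisms $TS^{4k-1}\oplus\Rset^r\to\Rset^{6k}$. The inclusion of Stiefel manifolds $V_{l,4k-1}\to V_{6k,4k-1+r}$ is the fibre of a fibration over $V_{6k,r}$, which is $4k$-connected. Hence $df$ and $df'$ are homotopic as monomorphisms. By the Smale--Hirsch theorem, $f$ and $f'$ are regularly homotopic.
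\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj2}]
On Smale invariants, $f\mapsto i\circ f$ is the natural map
\[
\Zset=\pi_{4k-1}(SO)=\pi_{4k-1}(SO/SO(2))\to\pi_{4k-1}(SO/SO(2k+1)).
\]
So we must show that $\pi_{4k-1}(SO(2k+1))$ has image $d_k\Zset$ in $\pi_{4k-1}(SO)$. For $k>4$, Barratt and Mahowald \cite{b-m} proved that every stable vector bundle over $S^{4k}$ is represented by a $(2k+1)$-plane bundle. This gives $d_k=1$. We include the computation for $k\le4$, using the homotopy groups of Lie groups from \cite{m-t,mimura}.

Let $\xi$ be a $(2k+1)$-plane bundle over $S^{4k}$ with stable class $\omega\in\Zset$. Then $p_k(\xi)=\pm a_k(2k-1)!\,\omega$, where $a_k$ is $2$ for odd $k$ and $1$ for even $k$. Let $\alpha\in\pi_{4k-1}(S^{2k})$ be the image of the clutching map. The sphere bundle of $\xi$ is $S^{2k}\cup_\alpha e^{4k}\cup e^{6k}$. The Euler class of its vertical tangent bundle is twice a generator, and its square is the pull-back of $p_k(\xi)$. Hence
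\[
a_k(2k-1)!\,\omega=\pm4H(\alpha).
\]

For $k=1$, $H(\alpha)$ is arbitrary, so $d_1=2$. For $k=2$, the map $\mathrm{Spin}(5)\to S^4$ factors through the Hopf map $Sp(2)/Sp(1)=S^7\to S^4$. Since $\pi_6(Sp(1))=\Zset_{12}$ and $\pi_6(Sp(2))=0$, the values of $H(\alpha)$ form $12\Zset$. So $d_2=8$. For $k=3$, we have $G_2/SU(3)=S^6$ and $\pi_{10}(SU(3))=\Zset_{30}$. So $30$ times the Whitehead square lifts to $G_2\subset SO(7)$. Thus $H(\alpha)=60$ occurs and $d_3=1$.

For $k=4$, the map $\mathrm{Spin}(9)\to S^8$ factors through the Hopf map $\mathrm{Spin}(9)/\mathrm{Spin}(7)=S^{15}\to S^8$. Since $\pi_{14}(\mathrm{Spin}(7))=\Zset_{2520}\oplus\Zset_8\oplus\Zset_2$, the value $H(\alpha)=2520$ occurs, and it gives $\omega=\pm2$. On the other hand, the spinor bundle of $\xi$ has Chern character $16\prod\cosh(y_i/2)$. On $S^{16}$ its top component is $-\frac{17}{8!}\sum y_i^8$, while that of $\xi\otimes\Cset$ is $\frac2{8!}\sum y_i^8=\pm\omega$. Both are integers, so $\omega$ is always even and $d_4=2$.
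\end{proof}

\section{Punctured embeddings of $4k$-manifolds in codimension $2k$}\label{sect:punc}
It remains to prove Proposition~\ref{prop:examples}. Throughout this section $k\ge2$ and $n=2k$. Let $Y=MSO(n)$ be the Thom space, with Thom class $U$.

For a connected based complex $X$, let $JX\simeq\Omega\Sigma X$ be the James reduced product. Let $J_2X$ be its subspace of words of length at most two, and $j_2\co JX\to J(X\wedge X)$ the James--Hopf map (see \cite{james,whitehead}). With field coefficients, $H_*(JX)$ is the tensor algebra on $\widetilde H_*(X)$. For $x\in\pi_i(JX)$, we denote by $x'\in\pi_i^s(X)$ and $x''\in\pi_i^s(X\wedge X)$ the stabilisations of $x$ and $j_2\circ x$. Their Hurewicz images are the components of length one and two of the Hurewicz image of $x$.

Now let $x\in\pi_{3n}(JY)=\pi_{3n+1}(\Sigma Y)$. It is represented by a closed oriented $2n$-manifold in $\Rset^{3n+1}$ with a normal field. We write $[x]$ for the oriented cobordism class of this manifold, so that $\bar a[x]=\langle Ua,x'\rangle$. For $a,b\in H^*(BSO)$ with coefficients in $\Qset$ or $\Zset_2$ and $\deg a+\deg b=n$, put
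\[
\beta_x(a,b)=\langle Ua\times Ub,x''\rangle.
\]
By Koschorke and Sanderson \cite{k-s}, these are characteristic numbers of the double points of the projection to $\Rset^{3n}$. This motivates the next theorem, but is not used in its proof.

\subsection{A criterion for admissibility}
\begin{thm}\label{thm:criterion}
Let $x\in\pi_{3n}(JY)$. Suppose that there are closed oriented $n$-manifolds $X_1$ and $X_2$ such that, over both $\Qset$ and $\Zset_2$,
\[
\beta_x(a,1)=\bar a[X_1],\qquad\beta_x(1,b)=\bar b[X_2],\qquad
\beta_x(a,b)=0\ \text{ if }\deg a,\deg b>0.
\]
Then some admissible manifold has the same Pontrjagin numbers as $[x]$. In particular $\lambda([x])\in\Lambda_k$.
\end{thm}

\begin{proof}
Let $S^n\subset BSO(n)$ classify $TS^n$, and let $K\subset Y$ be the Thom space of $TS^n$. Let $\kappa\co S^n\times S^n\to K$ be the Pontrjagin--Thom map of the diagonal. Since $n$ is even, $\kappa$ has degree one on each factor. So it is homotopic to the composition of the multiplication $S^n\times S^n\to J_2S^n$ with a map $J_2S^n\to K$. The latter map is a homology isomorphism, and hence a homotopy equivalence.

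Embeddings of $X_1$ and $X_2$ in $S^{2n}$ define a map $W=S^{2n}\vee S^{2n}\to Y$. Put $L=J_2S^n\vee W$. The resulting map $L\to Y$ is $(n+1)$-connected, since it is an isomorphism on $H_n$ and $H_{n+1}(Y)=0$. In Steps 1--3 we replace $Y$ by a homotopy equivalent complex obtained from $L$ by attaching cells of dimension at least $n+2$.

\smallskip
\textit{Step 1. The class $x''$ comes from $\pi^s_{3n}(L\wedge L)$.}

Consider the natural map
\[
\theta\co\pi_{3n}^s(Y\wedge Y)\to\pi_n(MSO\wedge MSO).
\]
The target is the $n$th oriented bordism group of $BSO$. All torsion in $H_*(BSO)$ has order two, so this group is detected by rational and mod $2$ characteristic numbers \cite[\S17]{c-f}. The hypothesis therefore says that $\theta(x'')=[X_1]\wedge1+1\wedge[X_2]$. This element comes from $L\wedge L$.

It remains to see that the kernel of $\theta$ comes from $L\wedge L$. The pair $(BSO\times BSO,\,BSO(n)\times BSO(n))$ is $n$-connected. Its $(n+1)$st homotopy group is generated by two discs, one in each factor, whose boundaries classify $TS^n$. By the Thom isomorphism and the Hurewicz theorem, the kernel of $\theta$ is generated by the attaching maps of the two corresponding cells of the Thom spectrum. These lie in $K\wedge S^n$ and $S^n\wedge K$.

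\smallskip
\textit{Step 2. The image of $x$ in $\pi_{3n}(JY,JL)$ comes from some $\eta\in\pi_{3n}(Y,L)$.}

Put $Z=(Y\wedge Y)/(L\wedge L)$, which is $(2n+1)$-connected. The cells of $JY$ of word length $r\ge2$ which are not in $JL$ have dimension at least $rn+2$. So the pair $(JY,Y\cup JL)$ is $(2n+1)$-connected, and its quotient is $Z$ with cells of dimension at least $3n+2$ attached. As $Y\cup JL$ is $(n-1)$-connected, \cite[Proposition~4.28]{hatcher} and the suspension theorem give
\[
\pi_{3n}(JY,Y\cup JL)\approx\pi_{3n}(JY/(Y\cup JL))\approx\pi_{3n}(Z)\approx\pi^s_{3n}(Z).
\]
The map $j_2$ induces a map $JY/(Y\cup JL)\to JZ$ extending the inclusion of $Z$. Hence these isomorphisms take the image of $x$ to the image of $x''$, which is zero by Step~1.

Thus the image of $x$ in $\pi_{3n}(JY,JL)$ comes from $\pi_{3n}(Y\cup JL,JL)$. Now $Y\cap JL=L$, the pair $(Y,L)$ is $(n+1)$-connected, and $(JL,L)$ is $(2n-1)$-connected. By homotopy excision \cite[Theorem~4.23]{hatcher}, the map $\pi_{3n}(Y,L)\to\pi_{3n}(Y\cup JL,JL)$ is onto. This gives $\eta$.

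We note two consequences. First, $\partial\eta\in\pi_{3n-1}(L)$ vanishes in $JL$, since $x$ is an absolute class. Second, comparing components of length one, we see that $\eta$ and $x'$ have the same rational Hurewicz image in $H_{3n}(Y,L;\Qset)=H_{3n}(Y;\Qset)$.

\smallskip
\textit{Step 3. The class $\eta$ is carried by a map of $D^{2n}\times S^n$.}

The complex $L$ lies in the topological monoid $\Gamma=JS^n\times JW$, and the inclusion extends to a homomorphism $JL\to\Gamma$. So $\partial\eta=\partial\zeta$ for some $\zeta\in\pi_{3n}(\Gamma,L)$. The cells of $\Gamma$ outside $L$ have dimension at least $3n$. Those of dimension $3n$ are the products of the $2n$-cells of $L$ with the $n$-cell of $S^n$. Therefore multiplication by $[S^n]$ is an isomorphism
\[
\pi_{2n}(L,S^n)=H_{2n}(L)\longrightarrow H_{3n}(\Gamma,L)=\pi_{3n}(\Gamma,L).
\]
Let $c\co(D^{2n},S^{2n-1})\to(L,S^n)$ correspond to $\zeta$. We may assume that $\alpha=c|_{S^{2n-1}}$ is smooth. Define $g_0\co D^{2n}\times S^n\to\Gamma$ by $g_0(u,v)=c(u)\cdot v$. It sends
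\[
C=(S^{2n-1}\times S^n)\cup(D^{2n}\times\{*\})
\]
into $L$. The complement of $C$ is a single $3n$-cell, on which $g_0$ represents $\zeta$. Since $\partial\zeta=\partial\eta$, the map $g_0|_C$ extends to a map $g\co D^{2n}\times S^n\to Y$ which represents $\eta$ on this cell.

\smallskip
\textit{Step 4. Construction of the manifold.}

We return to the actual Thom space $Y$. After a homotopy which keeps the boundary in $K$, the map $g$ equals $\kappa\circ(\alpha\times\id)$ on a collar of $S^{2n-1}\times S^n$ and is transverse to $BSO(n)$. Then
\[
V=g^{-1}(BSO(n))\subset D^{2n}\times S^n\subset S^{3n}
\]
is a compact oriented $2n$-manifold. Its boundary is the graph of $\alpha$, which is diffeomorphic to $S^{2n-1}$.

Let $\nu$ be the normal bundle of $V$, and let $\pi$ and $\pi'$ be the projections of $V$ to $D^{2n}$ and $S^n$. We have $TV\oplus\nu\cong\pi^*TD^{2n}\oplus\pi'^*TS^n$. Near $\partial V$ the map $\pi$ is a diffeomorphism, and $\kappa$ identifies $\nu$ with $\pi'^*TS^n$. There the isomorphism may be taken to be the sum of $d\pi$ and this identification. Use the trivialisation $TS^n\oplus\Rset=\Rset^{n+1}$ to extend $\nu\oplus\Rset$ to a bundle $\xi$ over $\widehat V$. Extend $\pi$ to $\widehat\pi\co\widehat V\to S^{2n}$ by a diffeomorphism of the caps. Then
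\[
T\widehat V\oplus\xi\cong\widehat\pi^*TS^{2n}\oplus\Rset^{n+1},
\]
so $\xi$ is the stable normal bundle of $\widehat V$. Let $a$ be a polynomial of degree $2n$ in the Pontrjagin classes, regarded as an element of $H^{2n}(BSO(n),S^n)=H^{2n}(BSO(n))$. By Steps~2 and 3,
\[
\bar a[\widehat V]=\langle g^*a,[V,\partial V]\rangle
=\langle g^*(Ua),[D^{2n}\times S^n,\partial]\rangle=\langle Ua,x'\rangle=\bar a[x].
\]
Joining the components of $V$ by tubes does not change these numbers, and it makes $\widehat V$ admissible.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:examples}}
\begin{proof}[Proof of \textup{(a)}]
Let $\tau$ be the involution of $Y$ which reverses the orientation of the universal bundle. It changes the signs of $U$ and of the Euler class, and it fixes the stable characteristic classes. After inverting $2$, the suspension spectrum of $Y$ splits into two summands on which $\tau=\pm1$. The cohomology of the summand with $\tau=-1$ is $U\cdot\Zset[\frac12][p_1,\dots,p_k]$. So its map to $\Sigma^nMSO[\frac12]$ is a homology isomorphism in degrees below $3n+4$. It follows that some $2^j[M]$ is the image of an element of $\pi_{3n}^s(Y)$.

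We next desuspend this element. Let $X=\Sigma^rY$ with $r\ge1$, and let $w\in\pi_{3n+r}(JX)=\pi_{3n+r+1}(\Sigma^{r+1}Y)$. Let $\rho\co X\to X$ reflect one suspension coordinate. The element $w-(J\rho)_*w$ stabilises to $2w'$. It is killed by $j_2$, because $\rho\wedge\rho\simeq\id$. The EHP sequence
\[
\pi_i(X)\to\pi_i(JX)\to\pi_i(J(X\wedge X))
\]
is exact for $i\le3(n+r)-2$ \cite[Chapter~XII]{whitehead}, and $i=3n+r$ lies in this range. So $2w'$ comes from $\pi_{3n+r}(\Sigma^rY)$. Descending from the stable range to $r=1$, and increasing $j$, we find $w\in\pi_{3n+1}(\Sigma Y)=\pi_{3n}(JY)$ with $[w]=2^j[M]$.

Finally, put $x=w-(J\tau)_*w$. Since $\tau^*(Ua)=-Ua$ for every stable class $a$, we have $\lambda([x])=2^{j+1}\lambda(M)$ and $\beta_x=0$. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

For the other parts we use the blocks of \S\ref{subsect:constructions}. Regard $B=(\Cset P^\infty)^k$ as a topological abelian group, with $H^*(B)=\Zset[y_1,\dots,y_k]$. Let $q\co B\to Y$ be the classifying map of the sum of the $k$ line bundles, followed by the zero section. Thus $q^*U=y_1\cdots y_k$. If $a$ is a polynomial in the Pontrjagin classes, then $q^*(Ua)$ is $y_1\cdots y_k$ times the corresponding symmetric polynomial in the $y_i^2$.

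\begin{lem}\label{lem:product}
Let $N_1$ and $N_2$ be non-empty products of blocks with $\dim N_1+\dim N_2=6k$, and with symbols $P_1$ and $P_2$ in $z_1,\dots,z_k$. Put $P=P_1P_2$. There is $x\in\pi_{3n}(JY)$ with the following properties.
\begin{enumerate}
\item[(i)] $\bar p_k[x]=P(\partial)(y_1^3\cdots y_k^3)$ and $\sigma([x])=\bigl(P(\partial)\prod_i\tanh y_i\bigr)(0)$.
\item[(ii)] If every monomial in the $y_i$ has even value on $[N_1]$, then $\beta_x=0$ over $\Zset_2$.
\item[(iii)] If $N_2=S^2$ and $P_2=z_j$, then $\beta_x(a,b)=-\langle(\partial_jq^*(Ua))\cdot q^*(Ub),[N_1]\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_i\co N_i\to B$ be based maps classifying the given classes, and put $d=\dim N_2$. Regarding $Y$ as a subspace of $\Omega\Sigma Y$, define
\[
\psi\co B\times N_2\to\Omega\Sigma Y,\qquad\psi(u,v)=q(u+f_2(v))\cdot q(u)^{-1}.
\]
This map is null-homotopic on $B\times\{*\}$. So it factors up to homotopy through $B_+\wedge N_2$, and has an adjoint $B_+\wedge\Sigma N_2\to\Sigma Y$. Since $N_2$ is a hypersurface, there is a map $S^{d+1}\to\Sigma N_2$ of degree one. We take it to be the identity if $N_2=S^2$. Composing and taking the adjoint again, we obtain $\Psi\co B_+\wedge S^d\to\Omega\Sigma Y$. The manifold $N_1$ embeds in $\Rset^{3n}$ with trivial normal bundle. Let $x$ be the composition
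\[
S^{3n}\longrightarrow(N_1)_+\wedge S^d\xrightarrow{f_1\wedge\id}B_+\wedge S^d\xrightarrow{\ \Psi\ }\Omega\Sigma Y,
\]
where the first map is the collapse. Under the hypothesis of (ii), the class $\gamma=f_{1*}[N_1]$ vanishes mod $2$. So does the whole Hurewicz image of $x$, which proves (ii).

Now take field coefficients. Put $\delta=f_{2*}[N_2]$, and write $\sum\gamma_1\otimes\gamma_2$ for the coproduct of $\gamma$. All degrees are even, and
\[
\psi_*(\gamma\times[N_2])=\sum q_*(\gamma_1\delta)\cdot\chi(q_*\gamma_2),
\]
where $\chi$ is induced by inversion of loops. We have $\chi(1)=1$. For $w\in\widetilde H_*(Y)$, the element $\chi(w)$ is $-w$ plus tensors of greater length. Hence the components of length one and two are
\[
q_*(\gamma\delta)\qquad\text{and}\qquad-\sum_{\deg\gamma_2>0}q_*(\gamma_1\delta)\otimes q_*\gamma_2.
\]
The component of length one is computed by the adjoint map to $\Sigma Y$, so it is unchanged on passing from $\psi$ to $\Psi$. Thus $\langle Ua,x'\rangle=\langle q^*(Ua),[N_1\times N_2]\rangle$. Taking $a=\prod y_i^2$ and $a=\prod(\tanh y_i)/y_i$ gives (i). In the situation of (iii), $\Psi$ is induced by $\psi$ itself, and multiplication by $\delta$ is dual to $\partial_j$. So the component of length two gives (iii).
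\end{proof}

In (i), only the monomials of $P$ which are odd in every variable contribute. We call their sum the \textit{odd part} of $P$. The values in (ii) are the coefficients of $P_1$ in the ring of divided powers $z_i^{[r]}=z_i^r/r!$.

\begin{proof}[Proof of \textup{(b)}]
Take $N_1=S^2\times S^2\times(SU(3)/T^2)^{k-1}$ and $N_2=S^2$, with
\[
P_1=z_1(z_{k-1}+z_k)\prod_{i=1}^{k-1}A_{i,i+1},\qquad P_2=z_{k-1}.
\]
In the ring of divided powers we have $z_iA_{ij}=3z_i^{[3]}z_j-2z_i^{[2]}z_j^{[2]}$. Therefore
\[
P_1\equiv(z_{k-1}+z_k)\,z_1^{[3]}\cdots z_{k-1}^{[3]}z_k\equiv0\pmod2,
\]
and $\beta_x=0$ over $\Zset_2$. Next, $P_1$ is odd in $z_k$, because
\[
(z_{k-1}+z_k)A_{k-1,k}=z_{k-1}z_k(z_{k-1}^2-z_k^2)/2.
\]
For rational $a$ and $b$, the polynomial $(\partial_{k-1}q^*(Ua))\cdot q^*(Ub)$ is even in $y_k$. So $\beta_x=0$ over $\Qset$ too, and Theorem~\ref{thm:criterion} applies. Working upwards from $z_1$, we find that the odd part of $P$ is
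\[
2^{1-k}z_1^3\cdots z_{k-2}^3\,(z_{k-1}^5z_k-z_{k-1}^3z_k^3).
\]
Hence $\bar p_k[x]=-2^{1-k}6^k=-2\cdot3^k$. By \eqref{eq:tanh}, $\sigma([x])=2^{1-k}(-2)^{k-2}(16-4)=(-1)^k\,6$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Let $k=2$. Take $N_1=S^2\times S^2\times SU(3)/T^2$ and $N_2=S^2$, with
\[
P_1=z_1^2A_{12}=12z_1^{[4]}z_2-6z_1^{[3]}z_2^{[2]},\qquad P_2=z_1.
\]
Then $\beta_x=0$ over $\Zset_2$. The only rational numbers to consider are
\begin{align*}
\beta_x(p_1,1)&=-\langle(3y_1^2y_2+y_2^3)\,y_1y_2,[N_1]\rangle=18,\\
\beta_x(1,p_1)&=-\langle y_2\,(y_1^3y_2+y_1y_2^3),[N_1]\rangle=6.
\end{align*}
So Theorem~\ref{thm:criterion} applies, with $X_1$ and $X_2$ consisting of six and two copies of $\overline{\Cset P^2}$. The odd part of $P$ is $z_1^5z_2/2$, whence $\lambda([x])=(0,8)$.
\end{proof}

\begin{proof}[Proof of \textup{(d)}]
Let $k=3$. Take $N_1=G_2/T^2$ and $N_2=SU(3)/T^2$, with
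\[
P_1=G_{12}=2\bigl(z_1^{[5]}z_2+z_1^{[4]}z_2^{[2]}-z_1^{[2]}z_2^{[4]}-z_1z_2^{[5]}\bigr),\qquad P_2=A_{13}.
\]
Then $\beta_x=0$ over $\Zset_2$. It also vanishes over $\Qset$, since $n=6$ is not divisible by $4$. So Theorem~\ref{thm:criterion} applies. The odd part of $P$ is $(z_1^7z_2z_3-z_1^3z_2^5z_3)/120$. Hence $\bar p_3[x]=0$, and $\sigma([x])=(-272+32)/120=-2$ by \eqref{eq:tanh}. As $\Lambda_3$ is a group, it contains $(0,2)$.
\end{proof}

\end{document}
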